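\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[matrix,arrow]{xy}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{notation}[thm]{Notation}

\newcommand{\rew}{\rightarrow}
\newcommand{\rewt}{\rightarrow^{*}}
\newcommand{\trewt}{\twoheadrightarrow}
\newcommand{\dev}{\Rightarrow}
\newcommand{\br}{\rightsquigarrow}
\newcommand{\simhc}{\sim_{hc}}
\newcommand{\eqhc}{\approx_{hc}}
\newcommand{\simw}{\sim_{w}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\val}{\mathrm{val}}

\title{Weakly Orthogonal Infinitary Combinatory\\ Reduction Systems: Confluence}
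\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend the confluence theorem for infinitary Combinatory Reduction Systems
(iCRSs) from orthogonal to weakly orthogonal systems. We treat the
fully-extended, weakly orthogonal iCRSs that are \emph{plain}; these include all
fully-extended, orthogonal iCRSs and all weakly orthogonal first-order systems.
Such a system is confluent modulo identification of hypercollapsing subterms if
and only if it has at most one \emph{cancellation rule}, that is, a rule
$A[B[Z]] \rew Z$ for which $B[A[Z]] \rew Z$ is a rule too. The same condition
characterises the normal form property and uniqueness of normal forms. In
particular, weakly orthogonal first-order systems with a single collapsing rule
have unique infinitary normal forms. An example shows that plainness cannot be
omitted.
\end{abstract}

\tableofcontents

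\section{Introduction}

Infinitary Combinatory Reduction Systems (iCRSs), introduced by Ketema and
Simonsen \cite{KS11}, combine variable binding with infinite terms and infinite
reductions. Their central confluence theorem \cite{KS09} says that a
fully-extended, orthogonal iCRS is confluent once its hypercollapsing subterms
are identified. That paper ends by asking whether orthogonality can be relaxed to
\emph{weak} orthogonality, where redexes may overlap as long as they have the
same effect.

Overlaps of this kind are common. Consider $\beta$-reduction together with
parallel disjunction and an involution:
\begin{align*}
\mathtt{app}(\mathtt{lam}([x]Z(x)),Y) &\rew Z(Y) &
\mathtt{neg}(\mathtt{neg}(X)) &\rew X\\
\mathtt{or}(\mathtt{true},X) &\rew \mathtt{true} &
\mathtt{or}(\mathtt{false},X) &\rew X\\
\mathtt{or}(X,\mathtt{true}) &\rew \mathtt{true} &
\mathtt{or}(X,\mathtt{false}) &\rew X
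\end{align*}
Our results show that this system is confluent modulo identification of
hypercollapsing subterms and has unique normal forms. They also show that both
properties are lost when a second involution
$\mathtt{inv}(\mathtt{inv}(X)) \rew X$ is added.

Some restriction was known to be necessary. Endrullis, Grabmayer, Hendriks, Klop,
and van Oostrom \cite{EGHK09,EGHKO14} showed that the weakly orthogonal rules
$P(S(X)) \rew X$ and $S(P(X)) \rew X$ allow a term with two infinite normal
forms. They proved confluence for weakly orthogonal first-order systems (iTRSs)
\emph{without} collapsing rules, and the case of exactly one collapsing rule was
posed as a question in \cite[Section~2]{EGHK09}.

\medskip\noindent\textbf{Summary for specialists.}
Call an iCRS \emph{plain} if every collapsing rule that is overlapped strictly
below its root has a nullary meta-variable as its right-hand side. All iTRSs are
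plain. So are all iCRSs with root overlaps only, and all iCRSs without collapsing
rules. For plain, fully-extended, weakly orthogonal iCRSs we prove the following.
\begin{enumerate}[$\bullet$]
\item Every such system is confluent modulo identification of \emph{weakly}
hypercollapsing subterms. If there is no cancellation rule, these are exactly the
hypercollapsing subterms, and the conclusion of \cite{KS09} holds unchanged
(Theorem~\ref{thm:main}).
\item Confluence modulo the equivalence generated by identifying hypercollapsing
subterms holds if and only if there is at most one cancellation rule. The same is
true of each of the three usual normal form properties (Theorem~\ref{thm:nf}).
\item If all collapsing rules have a nullary meta-variable as right-hand side,
confluence itself holds if and only if the system is almost non-collapsing
(Theorem~\ref{thm:anc}).
\end{enumerate}
Infinitely many rules and infinite right-hand sides are allowed. The question of
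\cite{KS09} is thus settled for all plain systems, and the question of
\cite{EGHK09} is answered. We do not classify the systems that are not plain;
Example~\ref{ex:notplain} shows that our criterion is false for them.

\subsection{Overview and roadmap}

Section~\ref{sec:prelim} fixes notation and states the results that we import.
Section~\ref{sec:guards} analyses how a collapsing redex can be overlapped.
Section~\ref{sec:confluence} proves the confluence theorems,
Section~\ref{sec:nf} treats normal forms and proves the converse, and
Section~\ref{sec:conclusion} lists what remains open.

\begin{figure}[ht]
\[
\xymatrix@R=0.5cm@C=0.9cm{
\txt{I} & \txt{Units and guards\\(Section \ref{sec:guards})} \ar@{=>}[r]
  & \txt{Lemma \ref{lem:transfer}} \ar@{=>}[dl] \ar@{=>}[dr] & \\
\txt{II} & \txt{Lemma \ref{lem:devclosed}} \ar@{=>}[r]
  & \txt{Lemma \ref{lem:strip}\\(Strip Lemma)} \ar@{=>}[r] \ar@{=>}[d]
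  & \txt{Lemma \ref{lem:closed}} \ar@{=>}[dl] \\
\txt{III} & & \txt{Lemma \ref{lem:diamond}} \ar@{=>}[r]
  & \txt{Theorem \ref{thm:main}}
}
\]
\caption{\label{fig:road}Dependencies of the main theorem}
\end{figure}

The proof of Theorem~\ref{thm:main} has three parts (Figure~\ref{fig:road}). The
obstacle is that a collapsing redex at the root can be removed by an overlapping
step further down, and this can happen infinitely often. Part~I shows that,
unless cancellation rules are involved, each such step leaves a protected prefix,
a \emph{guard}, from which the redex can be rebuilt. Part~II uses this twice to
show that weak hypercollapsingness is preserved, first by developments and then
by arbitrary reductions. Part~III derives confluence.

\section{Preliminaries}
\label{sec:prelim}

We use the definitions of \cite{KS09,KS11} and recall what is needed.

\subsection{Terms, rules, and reductions}

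\emph{Terms} are finite or infinite trees built from variables, abstractions
$[x]s$, and function symbols of finite arity, taken modulo $\alpha$-equivalence.
Fresh variables are assumed to be available. \emph{Meta-terms} may also contain
applied meta-variables $Z(s_1,\dots,s_n)$. Positions are ordered by the prefix
order $\leq$, with root $\epsilon$. We write $s|_p$ for the subterm at $p$ and
$s[t]_p$ for the result of replacing it by $t$, where variables may be captured.
One-hole contexts are composed by juxtaposition, so $AB[s] = A[B[s]]$, and
$C^\omega$ is the term $CCC\cdots$. A \emph{prefix set} of $s$ is a finite,
non-empty, prefix-closed set $P$ of positions of $s$. A term \emph{agrees with
$s$ on $P$} if it arises from $s$ by replacing subterms at positions outside $P$.

In a \emph{rule} $l \rew r$ both sides are closed meta-terms. The left-hand side
is finite, has a function symbol at its root, and applies meta-variables to
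distinct bound variables only. The right-hand side uses only meta-variables of
$l$ and has the \emph{finite chains property}: no infinite path in it consists,
from some point on, of meta-variables. Rules are identified up to renaming. A
rule is \emph{left-linear} if no meta-variable is repeated in $l$,
\emph{fully-extended} if each meta-variable in $l$ is applied to all variables
bound above it, and \emph{collapsing} if the root of $r$ is a meta-variable.

A \emph{valuation} $\sigma$ maps meta-variables to substitutes
$\underline{\lambda}\vec{x}.s$. The term $\sigma(l)$ is a \emph{redex} with
\emph{contractum} $\sigma(r)$. Its \emph{pattern} consists of the positions of
$l$ that are not at or below a meta-variable. For a relation $R$ on terms,
$\sigma \mathrel{R} \tau$ means that the bodies of $\sigma(Z)$ and $\tau(Z)$ are
related by $R$ for every $Z$. All systems in this paper are left-linear and
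fully-extended. We therefore use the following without further mention: a redex
at position $p$ remains a redex of the same rule when subterms are replaced at
positions that are neither above $p$ nor in its pattern.

We write $s \rewt t$ for a finite reduction and $s \trewt t$ for a strongly
convergent one of any ordinal length. In the latter, at each limit ordinal the
terms converge and the depths of the steps tend to infinity. Reductions are
closed under contexts and substitution. Reductions in parallel subterms, even
infinitely many, combine into one reduction when performed in order of depth. A
step is \emph{root-collapsing} if it applies a collapsing rule at the root.

\begin{defi}
A term is \emph{hypercollapsing} if each of its $\trewt$-reducts reduces to a
collapsing redex. We write $s \simhc t$ if $t$ arises from $s$ by exchanging a
set of parallel hypercollapsing subterms for hypercollapsing terms, and $\eqhc$
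for the transitive closure of $\simhc$. A system is \emph{confluent modulo} an
equivalence $\sim$ if $s \sim t$, $s \trewt s'$, and $t \trewt t'$ imply
$s' \trewt s''$ and $t' \trewt t''$ for some $s'' \sim t''$.
\end{defi}

For orthogonal systems $\simhc$ and $\eqhc$ coincide \cite{KS09}. We import two
theorems. The second is used only in Section~\ref{sec:dev}, for an auxiliary
system.

\begin{thm}[Compression \cite{KS11}]
In a fully-extended, left-linear iCRS, $s \trewt t$ implies that $s$ reduces to
$t$ by a strongly convergent reduction of length at most $\omega$. \qed
\end{thm}

Consequently, for each $d$ there is a reduction $s \rewt s' \trewt t$ whose
second part has only steps at depth greater than $d$.

\begin{thm}[{\cite[Lemma 4.5 and Theorem 4.17]{KS09}}]
\label{thm:ks}
In a fully-extended, orthogonal iCRS, a term is hypercollapsing if it starts a
reduction of length $\omega$ with infinitely many root-collapsing steps.
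Moreover, such an iCRS is confluent modulo $\simhc$. \qed
\end{thm}

We add a constant $\bot$ that occurs in no rule. Terms without $\bot$ are
\emph{proper}. Hypercollapsingness, confluence, and normal form properties of the
given system always refer to proper terms. For a set $\X$ of terms,
$s \succeq_\X t$ means that $t$ arises from $s$ by replacing a set of parallel
subterms that belong to $\X$ by $\bot$. The next lemma is standard.

\begin{lem}
\label{lem:val}
Let $l \rew r$ be a rule. If $\sigma \trewt \tau$, then
$\sigma(r) \trewt \tau(r)$, without root steps if the rule is not collapsing. If
$\X$ is closed under substitution and $\sigma \succeq_\X \tau$, then
$\sigma(r) \succeq_\X \tau(r)$.
\end{lem}

\begin{proof}
For either relation $R$, if $s \mathrel{R} s'$ and $t_i \mathrel{R} t_i'$ for all
$i$, then $s[\vec{x}:=\vec{t}\,] \mathrel{R} s'[\vec{x}:=\vec{t}\,']$. By the
finite chains property and K\"onig's Lemma, $r = r_0[\vec{y}:=\vec{r}\,]$, where
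$r_0$ is finite and consists of meta-variables and fresh variables $\vec{y}$, and
no member $r_j$ of $\vec{r}$ has a meta-variable at its root. Induction on $r_0$
gives $\sigma(r_0) \mathrel{R} \tau(r_0)$.

Hence $\sigma(r) \trewt \tau(r_0)[\vec{y}:=\sigma(\vec{r}\,)]$. Repeat this in
the immediate subterms of all copies of the $\sigma(r_j)$. Round $n$ takes place
at depth at least $n$, so the rounds form a strongly convergent reduction to
$\tau(r)$. Round $0$ is empty if the rule is not collapsing. For $\succeq_\X$,
the same decomposition shows by induction on the length of a position $p$ of
$\tau(r)$ that either $\sigma(r)$ has the same symbol at $p$, or
$\tau(r)|_p = \bot$ and $\sigma(r)|_p \in \X$.
\end{proof}

\subsection{Weak orthogonality}

Two redexes in a term \emph{overlap} if the position of one lies in the pattern
of the other.

\begin{defi}
A left-linear iCRS is \emph{weakly orthogonal} if contracting either of two
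overlapping redexes of a term always gives the same term. It is \emph{plain} if,
whenever the pattern of a collapsing redex contains a redex at a position other
than its root, the collapsing rule has the form $l \rew Z$ with $Z$ nullary.
\end{defi}

Every overlap is an instance of a critical overlap, so left-linear systems with
trivial critical pairs are weakly orthogonal in this sense. The property extends
to terms containing $\bot$, since $\bot$ can be read as a fresh variable.

\emph{From now on, except in Example~\ref{ex:notplain}, the given iCRS is plain,
fully-extended, and weakly orthogonal.}

\begin{lem}
\label{lem:persist}
Let $s \rew s'$ contract a redex $u$ at the root and let $s \trewt t$. If some
step of $s \trewt t$ occurs at a position in the pattern of $u$, then
$s' \trewt t$. Otherwise $u$ is still present in $t$, and $s' \trewt t'$ for its
contractum $t'$. If $u$ is not collapsing and $s \trewt t$ has no root steps,
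then neither has the reduction from $s'$.
\end{lem}

\begin{proof}
Up to the first step in the pattern, the reduction has the form
$\sigma(l) \trewt \tau(l)$ with $\sigma \trewt \tau$. Lemma~\ref{lem:val} gives
$s' = \sigma(r) \trewt \tau(r)$. If a step in the pattern follows, its result is
$\tau(r)$ by weak orthogonality.
\end{proof}

\subsection{Developments}
\label{sec:dev}

An infinite set of redexes need not have a complete development. We make
developments total by recording failure as $\bot$.

For a rule $\rho : l \rew r$, let $l^\rho$ be $l$ with each function symbol $f$
at a position $p$ replaced by a new \emph{labelled} symbol $f^{\rho,p}$. Let $\D$
be the iCRS with the rules $l^\rho \rew r$, $\bot \rew e(\bot)$, and
$e(Z) \rew Z$, where $e$ is new and $\bot$ counts as an ordinary constant. This
system is fully-extended and orthogonal. Its last two rules serve only to make
$\bot$ hypercollapsing.

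A \emph{marked term} $m$ arises from a term $|m|$ by labelling the patterns of a
set of pairwise non-overlapping redexes. Contracting a marked redex, or a redex
that overlaps no marked one, yields a marked term $m'$ with $|m| \rew |m'|$.

\begin{defi}
The \emph{value} $\val(m)$ is defined top-down. Contract marked redexes at the
root for as long as possible. If this never ends, the value is $\bot$. Otherwise,
keep the root symbol and take the values of the immediate subterms. We write
$|m| \dev \val(m)$.
\end{defi}

Right-hand sides carry no labels, so a non-collapsing root step leaves an
unlabelled root. Performing the terminating root reductions in order of depth
therefore shows:
\begin{equation}
\label{eq:star}
\parbox{0.85\textwidth}{$m \trewt m^*$, where $\val(m)$ arises from $m^*$ by
putting $\bot$ for subterms that start an infinite sequence of root-collapsing
steps.}
\end{equation}

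\begin{lem}
\label{lem:dev}
\leavevmode
\begin{enumerate}[\rm(1)]
\item If $m \rew m'$ contracts a marked redex, then $\val(m) = \val(m')$. In
particular, $s \rew t$ implies $s \dev t$.
\item If $\sigma \dev \tau$, then $\sigma(r) \dev \tau(r)$ for every right-hand
side $r$.
\item If $m \rew m'$ contracts a redex $v$ that overlaps no marked redex, then
$\val(m) \dev \val(m')$.
\end{enumerate}
\end{lem}

\begin{proof}
Work in $\D$. By Theorem~\ref{thm:ks}, the subterms of $m^*$ at the
$\bot$-positions of $\val(m)$ are hypercollapsing. At the other positions of
$\val(m)$ no redex can ever appear. So $\val(m)$ is recovered from any reduct of
$m^*$ by replacing its maximal hypercollapsing subterms by $\bot$. By confluence
of $\D$ modulo $\simhc$, marked terms related by $\trewt$ or by $\simhc$ thus
have the same value. This gives (1).

For (2), let $\mu$ be a valuation with marked bodies that witness
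$\sigma \dev \tau$. By \eqref{eq:star} and Lemma~\ref{lem:val},
$\mu(r) \trewt \mu^*(r) \simhc \tau(r)$. The term $\tau(r)$ has no labels and is
its own value.

For (3), mark $v$ in $m$ with a second, disjoint set of labels, obtaining $n$.
Let $k$ be the value of $n$ when the new labels are ignored. Newly labelled
patterns are only copied whole, so $k$ is a marked term for the new labels, and
$|k| = \val(m)$. The first paragraph also applies to $\D$ enlarged with rules for
the new labels. In that system $n \trewt n^* \simhc k$ and $n \rew m'$. Hence $k$
has value $\val(m')$.
\end{proof}

\section{Units and guards}
\label{sec:guards}

This section contains the finite combinatorics behind the proof. We begin with
the rules that can destroy confluence.

\begin{defi}
Let $A$ and $B$ be one-hole contexts other than $\Box$ and without
meta-variables. If $AB[Z] \rew Z$ and $BA[Z] \rew Z$ are both rules, they are
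\emph{cancellation rules}, $A$ and $B$ are \emph{units}, and each is an
\emph{inverse} of the other.
\end{defi}

The two rules may coincide, as in $\mathtt{neg}(\mathtt{neg}(Z)) \rew Z$. A unit
is finite and closed, and by fully-extendedness there is no abstraction above its
hole. The second part of the next lemma is a version for contexts of the
factorisation of invertible words in special monoids \cite{A66}.

\begin{lem}
\label{lem:unit}
Let $A$ be a unit with inverse $B$.
\begin{enumerate}[\rm(1)]
\item If $A[s] \rew t$ by a step outside $s$, then $s = B[t]$. In particular,
$A[x]$ contains no redex and the inverse of $A$ is unique.
\item If $A = A_1A_2$, where $A_1, A_2 \neq \Box$ and one of them is a unit, then
so is the other.
\end{enumerate}
\end{lem}

\begin{proof}
(1) In $BA[s]$ the contracted redex overlaps the redex at the root.

(2) Let $A_1$ have inverse $B_1$. The overlap in $B_1A_1A_2B[x]$ gives
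$A_2B = B_1$. So $A_2(BA_1) = B_1A_1$ and $(BA_1)A_2 = BA$, and $A_2$ is a unit.
Let $A_2$ have inverse $B_2$. The overlap in $BA_1A_2B_2[x]$ gives $B_2 = BA_1$.
So $A_1(A_2B) = AB$ and $(A_2B)A_1 = A_2B_2$, and $A_1$ is a unit.
\end{proof}

\begin{notation}
For a rule $l \rew Z$ with $Z$ nullary, $q$ denotes the position of $Z$ in $l$.
There is no abstraction above $q$. For $\epsilon < p < q$ we put
$A_p = l[\Box]_p$, and we call $p$ a \emph{cut} if $A_p$ is a unit. Other
collapsing rules have no cuts.
\end{notation}

\begin{lem}
\label{lem:overlap}
Let $s$ be a redex of a collapsing rule $\rho$, let $v$ be a redex at a position
$p \neq \epsilon$ in its pattern, and let $w$ be the contractum of $v$. Then
$\rho$ has the form $l \rew Z$, and:
\begin{enumerate}[\rm(1)]
\item $p < q$, the context $A_p$ has no meta-variables, and $s|_q = A_p[w]$;
\item the pattern of $v$ contains $q \cdot o$ for each position $o \neq p$ of
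$A_p$;
\item if $p$ is not a cut, the pattern of $v$ also contains $q \cdot p$.
\end{enumerate}
\end{lem}

\begin{proof}
Plainness gives the form of $\rho$, and weak orthogonality gives
$s|_q = s[w]_p$. This equation continues to hold, with $w$ the new contractum,
after any replacement that preserves both redexes. Let $x$ be fresh.

If $q$ were outside the pattern of $v$, we could replace $s|_q$ by $x$. The left
side of the equation would then be a variable and the right side would not. So
$q$ is in that pattern and $p < q$. If $A_p$ contained a meta-variable, we could
replace the corresponding subterm of $s$ by $x$, which would then occur on the
right side only. This proves (1). If (2) failed for $o$, we could replace
$s|_{q \cdot o}$ by $x$, contradicting (1) because $A_p$ is closed.

For (3), suppose $q \cdot p$ is outside the pattern of $v$. Write
$q = p \cdot p'$ and $s = A_pBA_p[w]$, where $B$ has its hole at $p'$. Both
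redexes survive any replacement of the displayed $w$. Replacing it by $x$, we see
from (1) that $v$ contracts $BA_p[x]$ to $x$. So the rule $\rho'$ of $v$ is
collapsing. Replacing it by $B[x]$, we obtain a $\rho'$-redex $BA_pB[x]$ with a
$\rho$-redex at the position $p'$ of its pattern. By (1) for this second overlap,
$\rho'$ has the form $l' \rew Y$ with $l'[\Box]_{p'} = B$. By (2) for the first
overlap and our supposition, $l' = BA_p[Y]$. By (2) for the second overlap,
$l = A_pB[Z]$. Hence $p$ is a cut.
\end{proof}

Thus, after an overlapping step, a prefix of the result comes from the pattern of
$v$. Weak orthogonality restricts what can happen to such a prefix later.

\begin{defi}
Let $\rho$ be a collapsing rule. A set $F$ is a \emph{$\rho$-guard} of $s$ if
\begin{enumerate}[(a)]
\item $s$ is a $\rho$-redex and $F$ is its pattern, or
\item there is a $\rho$-redex $t$ with a redex $v$ at a non-root position of its
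pattern such that $t|_q = s$ and
$F = \{\, o \mid q \cdot o \text{ is in the pattern of } v \,\}$.
\end{enumerate}
The \emph{core} of $\rho$ is the set of its pattern positions that are not at or
below a cut. A term is \emph{$\rho$-ready} if it is a $\rho$-redex or has the
form $A_p[t]$ for a cut $p$ of $\rho$.
\end{defi}

A guard $F$ of $s$ is a prefix set at which $\bot$ does not occur, and it is a
guard of every term that agrees with $s$ on $F$.

\begin{lem}
\label{lem:guard}
Let $\rho$ be a collapsing rule with left-hand side $l$.
\begin{enumerate}[\rm(1)]
\item If $s \rew s'$ at a position in a $\rho$-guard of $s$, then $s$ is a
$\rho$-redex with contractum $s'$.
\item Let $P$ be a prefix set of pattern positions of $l$, and let
$o \neq \epsilon$ be a maximal element of $P$ that is not a cut. If $s$ has a
$\rho$-guard containing $P$ and $s \rew s'$ at a position $p \geq o$, then $s'$
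has a $\rho$-guard containing $P$.
\item A $\rho$-ready term has the symbols of $l$ on the core, and has a
$\rho$-guard containing the core.
\end{enumerate}
\end{lem}

\begin{proof}
(1) For a guard of type (a) this is weak orthogonality. For type (b), perform the
step inside $t$. It overlaps $v$, and $v$ overlaps the root redex of $t$, so all
three have the same result. That is, $s = t[s']_q$, which is a $\rho$-redex with
contractum $s'$.

(2) If $p$ is outside the guard, the same guard serves. Otherwise $s$ is a
$\rho$-redex by (1). If $p$ is outside its pattern, $s'$ is a $\rho$-redex too.
If $p$ is inside, then $s' = s|_q$ has a guard of type (b). By
Lemma~\ref{lem:overlap}, this guard contains all pattern positions of $l$ that
are not at or below $p$, and contains $p$ unless $p$ is a cut. So it contains $P$.

(3) This is clear for a $\rho$-redex. Let $p$ be a cut and $B$ the inverse of
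$A_p$. Apply Lemma~\ref{lem:unit}(1) to the instance of $l$ that has distinct
fresh variables in place of the meta-variables. This shows $l = A_pB[Z]$. The
redex at $p$ in $A_pBA_p[t]$ now provides the guard of $A_p[t]$.
\end{proof}

\section{Confluence}
\label{sec:confluence}

Confluence modulo hypercollapsing subterms was proved for orthogonal iTRSs in
\cite{KKSV95} and for fully-extended, orthogonal iCRSs in \cite{KS09}. The
closest results that allow overlaps are first-order. The theorem of
\cite{EGHKO14} excludes collapsing rules. Czajka's theorem on nearly orthogonal
iTRSs \cite{C15} admits collapsing rules but excludes overlaps below the root. It
allows some non-trivial root overlaps, so it is incomparable with ours.

Several of our tools are borrowed. Rewriting meaningless subterms to $\bot$ and
postponing such steps follows \cite{KKSV97,KOV99}. Projecting a step by
exchanging its redex for an overlapping one is standard for weakly orthogonal
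systems, and is used in \cite{EGHKO14}. Common reducts are built from the root
downwards in \cite{EGHKO14} and, coinductively, in \cite{C15}. The new ingredient
is the use of guards to prove Lemma~\ref{lem:closed}. They take over the role
played in \cite{KS09} by projection pairs, which rely on orthogonality.

\subsection{Weak hypercollapsingness}

We treat the removal of a unit in the same way as a collapse.

\begin{defi}
A \emph{move} $s \mapsto t$ is a root-collapsing step $s \rew t$, or a pair with
$s = A[t]$ for a unit $A$, or the pair $\bot \mapsto \bot$. A term $s$ is
\emph{weakly hypercollapsing} if there is an infinite sequence
\[
s \rewt \cdot \mapsto \cdot \rewt \cdot \mapsto \cdots ,
\]
called a \emph{witness}. We write $\W$ for the set of these terms and $\T$ for
the set of all terms. For $\X \in \{\W,\T\}$ we write $s \br_\X t$ if
$s \trewt s' \succeq_\X t$ for some $s'$. The subscript $\W$ is omitted.
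\end{defi}

The set $\W$ is closed under substitution and contains every term of a witness.
If $t \in \W$ and $s \rewt t$ or $s \mapsto t$, then $s \in \W$. Closure in the
forward direction is the heart of the matter, and its proof takes up this
subsection.

\begin{lem}
\label{lem:closed}
If $s \in \W$ and $s \br t$, then $t \in \W$.
\end{lem}

We first deal with the backward direction. Throughout, $\X$ is $\W$ or $\T$.

\begin{lem}
\label{lem:back}
\leavevmode
\begin{enumerate}[\rm(1)]
\item Let $s \succeq_\X t$. If $t \trewt t'$, then $s \trewt s' \succeq_\X t'$ by
steps with the same rules and positions. If $t \mapsto t'$ and $t \neq \bot$,
then $s \mapsto s' \succeq_\X t'$.
\item If $s \br t$ and $t \in \W$, then $s \in \W$. The relations $\succeq_\X$
and $\br_\X$ are transitive.
\item If for each $t \in \Y$ there are terms with
$t \br t' \mapsto t'' \in \Y$, then $\Y \subseteq \W$.
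\end{enumerate}
\end{lem}

\begin{proof}
(1) Patterns and units do not contain $\bot$, so single steps and moves lift, by
Lemma~\ref{lem:val}. At a limit ordinal the lifted reduction converges, because
it uses the same positions. If the limit of the given reduction has $\bot$ at
$p$, then from some point on no step is at a position comparable with $p$. So the
lifted subterm at $p$ is eventually a fixed member of $\X$.

(2) We have
\begin{equation}
\label{eq:pull}
s \trewt t \mapsto t' \quad\text{implies}\quad
s \rewt \cdot \mapsto s' \trewt t' \text{ for some } s'.
\end{equation}
Indeed, by compression all but finitely many steps may be taken to lie below the
pattern, unit, or $\bot$ used by the move, and Lemma~\ref{lem:val} applies.
Iterating \eqref{eq:pull} shows that $s \trewt t \in \W$ implies $s \in \W$. If
$s \succeq t \in \W$, lift a witness for $t$ by (1). Either all of it lifts, or
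it reaches $\bot$ and the lifted sequence reaches a member of $\W$. In both cases
$s \in \W$. Hence $\succeq_\X$ is transitive, and by (1) so is $\br_\X$.

(3) Let $s \br t \in \Y$. Then $s \br t' \mapsto t'' \in \Y$. If $t' = \bot$,
then $s \in \W$ by (2). Otherwise (1) and \eqref{eq:pull} give
$s \rewt \cdot \mapsto s' \br t''$. Iterating, we obtain a witness for $s$ or
reach a member of $\W$.
\end{proof}

\begin{lem}
\label{lem:rootclosed}
\leavevmode
\begin{enumerate}[\rm(1)]
\item If $A$ is a unit and $A[s] \in \W$, then $s \in \W$.
\item If $s \in \W$ and $s \rew s'$ is a root step, then $s' \in \W$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) We use induction on the size of $A$. Follow a witness for $A[s]$ up to and
including its first move. Suppose a step occurs in $A$, the first one being
$A[s_1] \rew t$. Then $s \rewt s_1 = B[t]$ by Lemma~\ref{lem:unit}(1), where $B$
is the inverse of $A$, and so $s \in \W$.

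Otherwise $s \rewt s_1$ and $A[s_1] = A'[t]$ with $A'$ a unit and $t \in \W$. If
the two holes were parallel, $t$ would be a subterm of $A$. It would then be
finite, proper, and without redexes, and could not be in $\W$. So $A' = A$,
$A' = AD$, or $A = A'D$, where $D$ is a unit by Lemma~\ref{lem:unit}(2).
Accordingly $s_1 = t$, $s_1 = D[t]$, or $D[s_1] = t$. In each case $s_1 \in \W$,
in the last by the induction hypothesis.

(2) Let a witness begin with $s \rewt t \mapsto t_1$. By Lemma~\ref{lem:persist},
either $s' \trewt t$, or $s' \trewt t'$ for a root step $t \rew t'$. In the
second case $t_1 = t'$ if the move is a step, and $t_1 = B[t']$ for a unit $B$ if
the move removes a unit. So $t' \in \W$ by (1). Now apply
Lemma~\ref{lem:back}(2).
\end{proof}

The next three lemmas describe how a weakly hypercollapsing term can meet a
pattern or a guard.

\begin{lem}
\label{lem:probe}
Let $s \in \W$ and let $F$ be a prefix set of $s$ at which $\bot$ does not occur.
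Then $s \rewt s_1 \in \W$ by steps outside $F$, where
\begin{enumerate}[\rm(a)]
\item $s_1$ has a redex at a position in $F$, or
\item $s_1 = WA[t]$, where $W$ is a possibly empty product of units, $t \in \W$,
and $A$ is a unit whose root is at a position in $F$ and whose hole is not.
\end{enumerate}
Moreover, some $s^\circ \in \W$ agrees with $s$ on $F$ and has a redex at a
position in $F$.
\end{lem}

\begin{proof}
We use induction on the size of $F$. Follow a witness. If no term up to the
source of its first move satisfies (a), then that move is $A[t] \mapsto t$ for a
unit $A$. If the hole of $A$ is outside $F$, we have (b). Otherwise apply the
induction hypothesis to $t$. For $s^\circ$ take $s_1$ in case (a), and $WABA[t]$
in case (b), where $B$ is the inverse of $A$.
\end{proof}

\begin{lem}
\label{lem:cut}
Let $\rho$ be a collapsing rule. If $s$ is a $\rho$-redex, $o \neq \epsilon$ is
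in its pattern, and $s|_o \in \W$, then $o$ is a cut. Consequently, a
$\rho$-ready term has no subterm in $\W$ at a non-root position of the core.
\end{lem}

\begin{proof}
Replace $s|_o$ by the term $(s|_o)^\circ$ that Lemma~\ref{lem:probe} gives for
the part of the pattern at and below $o$. This creates a redex in the pattern, at
or below $o$. By Lemma~\ref{lem:overlap},
\begin{equation}
\label{eq:spine}
\text{$\rho$ has the form $l \rew Z$, and $o$ lies strictly above $Z$.}
\end{equation}
This holds for every collapsing rule. Now fix $\rho$, suppose the first claim
fails, and take a counterexample with $o$ as long as possible. Perform in $s|_o$
the steps of a witness that precede its first move. We obtain $s_1$ with
$s_1|_o \mapsto t \in \W$. By Lemma~\ref{lem:guard}(2), $s_1$ has a $\rho$-guard
$F$ containing $o$. In particular $s_1|_o \neq \bot$.

We may assume that this move is a step. To see this, suppose $s_1|_o = A[t]$,
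where $A$ is a unit with inverse $B$, and let $o'$ be the position of $t$ in
$s_1$. If $o' \in F$, replace $t$ by $t^\circ$, taken with respect to the part of
$F$ at and below $o'$. Then $s_1$ is a $\rho$-redex by Lemma~\ref{lem:guard}(1),
and we let $F$ be its pattern instead. If $o'$ were still in $F$, it would be a
cut by the choice of $o$. As $A_{o'} = A_oA$, Lemma~\ref{lem:unit}(2) would make
$o$ a cut. So we may assume $o' \notin F$. Replacing $t$ by $BA[t]$ now preserves
the guard, and puts at $o$ a collapsing redex with contractum $A[t] \in \W$.

So let $s_1|_o$ be a collapsing redex $v$ with contractum $t \in \W$. By
Lemma~\ref{lem:guard}(1), $s_1$ is a $\rho$-redex. By Lemma~\ref{lem:overlap},
$t = s_1|_{q \cdot o}$ and $q \cdot o$ lies in the pattern of $v$. Apply
\eqref{eq:spine} to $v$: its rule has the form $l' \rew Y$, with $Y$ matched
strictly below $q \cdot o$. Replace the subterm matched by $Y$ by a variable $x$.
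Both redexes survive, and $v$ has contractum $x$. By Lemma~\ref{lem:overlap}(1)
the subterm at $q \cdot o$ is then $x$, although there are positions strictly
below it. This is a contradiction.

For the second claim, let $s$ be ready and let $s|_o \in \W$ with
$o \neq \epsilon$ in the core. By Lemma~\ref{lem:guard}(3), $o$ lies in a guard.
Replacing $s|_o$ by $(s|_o)^\circ$, taken with respect to this guard, gives a
$\rho$-redex by Lemma~\ref{lem:guard}(1). So $o$ is a cut, whereas the core
contains no cut.
\end{proof}

\begin{lem}
\label{lem:ready}
If $s \in \W$ has a $\rho$-guard $F$, then $s$ reduces by finitely many steps
outside $F$ to a $\rho$-ready term in $\W$.
\end{lem}

\begin{proof}
Follow a witness up to the source of its first move. If a redex appears at a
position in $F$, stop: the term is a $\rho$-redex by Lemma~\ref{lem:guard}(1).
Otherwise we reach $A[t]$, where $t \in \W$ and $A$ is a unit, say with inverse
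$B$ and hole at $o$. Put $t' = t^\circ$ if $o \in F$, and $t' = BA[t]$ otherwise.
Then $t' \in \W$, and $A[t']$ has guard $F$ and a redex in $F$. So it is a
$\rho$-redex. Its pattern contains $o$, since $A[x]$ is not a redex. By
Lemma~\ref{lem:cut}, $o$ is a cut. Hence $A = A_o$ and $A[t]$ is ready.
\end{proof}

We can now transfer moves from a term to its reducts. The argument is needed for
both $\dev$ and $\br$, so we isolate the properties it uses.

\begin{notation}
Let $\rhd$ be a relation on terms and $P$ a prefix set. We write $s \rhd_P t$ if
$s$ and $t$ agree on $P$, have no $\bot$ there, and $s|_o \rhd t|_o$ for each
minimal position $o$ outside $P$. We abbreviate $\rhd_{\{\epsilon\}}$ to
$\rhd_\epsilon$.
\end{notation}

Thus $s \br_\epsilon t$ says that $t \neq \bot$ and $s \trewt \cdot \succeq t$
without root steps.

\begin{defi}
The relation $\rhd$ is \emph{$\X$-projective} if the following hold.
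\begin{enumerate}[(P1)]
\item If $s \rhd \bot$, then $s \in \W$. If $\sigma \rhd \tau$, then
$\sigma(r) \rhd \tau(r)$ for every right-hand side $r$.
\item If $s \rhd t \neq \bot$, then $s \rewt s' \rhd_\epsilon t$ for some $s'$.
Moreover, either root steps always suffice for this, or $\W$ is closed under
$\rew$.
\item If $s \rhd t$ and $s \rew s'$, then $t \br_\X t'$ and $s' \rhd t'$ for some
$t'$. If $s \rhd_\epsilon t$ and $s \rew s'$ is not root-collapsing, then
$t \br_\X t'$ and $s' \rhd_\epsilon t'$ for some $t'$.
\end{enumerate}
\end{defi}

\begin{lem}
\label{lem:transfer}
Let $\rhd$ be $\X$-projective, $s \in \W$, and $s \rhd t \neq \bot$. Then
$t \br_\X t' \mapsto t''$, where $t' \neq \bot$ and $s'' \rhd t''$ for some
$s'' \in \W$.
\end{lem}

\begin{proof}
By (P2) and Lemma~\ref{lem:rootclosed}(2) we may assume $s \rhd_\epsilon t$.
Follow a witness for $s$ to the first term $s_1$ that admits a move. No step on
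the way is root-collapsing, so (P3) gives $t \br_\X t_1$ with
$s_1 \rhd_\epsilon t_1$. As $s_1 \neq \bot$, it is $\rho$-ready for some
collapsing rule $\rho$. Fix $\rho$ and let $G$ be its core.

Say that a prefix set $P \subseteq G$ is \emph{reached} if $s_1 \rhd_P t_1$ for
some $\rho$-ready $s_1 \in \W$ and some $t_1$ with $t \br_\X t_1$. We have just
reached $\{\epsilon\}$. Suppose $P \neq G$ is reached, let $o$ be minimal in
$G \setminus P$, and put $P' = P \cup \{o\}$. We show that $P'$ is reached.

By Lemma~\ref{lem:cut}, $s_1|_o \notin \W$, so $t_1|_o \neq \bot$ by (P1).
Applying (P2) at $o$ gives $s_1 \rewt s_2 \rhd_{P'} t_1$ by steps at or below
$o$. By Lemma~\ref{lem:guard}(3) and (2), every term of this reduction has a
guard containing $P'$. Also $s_2 \in \W$. This is clear if $\W$ is closed under
$\rew$. In the other case of (P2), every step is at $o$ and so has the result of
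a root step, by Lemma~\ref{lem:guard}(1); then Lemma~\ref{lem:rootclosed}(2)
applies.

By Lemma~\ref{lem:ready}, $s_2$ reduces by finitely many steps outside $P'$ to a
ready term $s_3 \in \W$. Apply (P3) to these steps, within the subterms at the
minimal positions outside $P'$. This gives $t_1 \br_\X t_3$ with
$s_3 \rhd_{P'} t_3$. So $P'$ is reached.

As $G$ is finite, it is reached, say by $s_1 \rhd_G t'$. If $\rho : l \rew r$ has
no cut, then $s_1 = \sigma(l)$ and $t' = \tau(l)$ with $\sigma \rhd \tau$. Take
$s'' = \sigma(r)$ and $t'' = \tau(r)$, using (P1) and
Lemma~\ref{lem:rootclosed}(2). Otherwise let $p$ be the shortest cut. Then
$s_1 = A_p[s'']$ and $t' = A_p[t'']$ with $s'' \rhd t''$, and $s'' \in \W$ by
Lemma~\ref{lem:rootclosed}(1).
\end{proof}

Our first application is to developments.

\begin{lem}
\label{lem:devclosed}
The relation $\dev$ is $\W$-projective. The set $\W$ is closed under $\dev$, and
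hence under $\rew$.
\end{lem}

\begin{proof}
Erasing labels in \eqref{eq:star} shows that $s \dev t$ implies $s \br t$. With
Lemmas~\ref{lem:back}(2) and \ref{lem:dev}(2) this gives (P1). Property (P2),
with root steps, holds by the definition of values.

For (P3), let $m$ witness $s \dev t$ and let $s \rew s'$ contract $v$. If $v$
overlaps a marked redex, contract that marked redex instead. The result $m'$
satisfies $|m'| = s'$ by weak orthogonality, and $\val(m') = t$. Otherwise
contract $v$ in $m$; then $t \dev \val(m')$ by Lemma~\ref{lem:dev}(3). In either
case take $t' = \val(m')$. If $s \dev_\epsilon t$, we can choose $m$ with an
unlabelled root other than $\bot$. If moreover the step is not root-collapsing,
$m'$ has such a root too, and so $s' \dev_\epsilon t'$.

By Lemma~\ref{lem:transfer} and the move $\bot \mapsto \bot$, the set
$\{\, t \mid s \dev t \text{ for some } s \in \W \,\}$ satisfies the hypothesis
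of Lemma~\ref{lem:back}(3).
\end{proof}

The second application requires a Strip Lemma. Put
\[
\K = \{\, t \mid s \br t \text{ for some } s \in \W \,\}.
\]
We prove the Strip Lemma under the hypothesis $\K \subseteq \X$. For now this is
available only for $\X = \T$. That case suffices for Lemma~\ref{lem:closed},
which then makes $\X = \W$ available. Root steps come first.

\begin{lem}
\label{lem:rootstrip}
Assume $\K \subseteq \X$. Let $s \br t$ and let $s \rew s'$ contract a redex $u$
at the root. Then $t \br_\X t'$ and $s' \br t'$ for some $t'$. If $u$ is not
collapsing and $s \br_\epsilon t$, we can achieve $s' \br_\epsilon t'$.
\end{lem}

\begin{proof}
Write $s \trewt s_1 \succeq t$, without root steps if $s \br_\epsilon t$, and
apply Lemma~\ref{lem:persist}. If $s' \trewt s_1$, take $t' = t$. Otherwise $u$
is present in $s_1$, with contractum $s_1'$, and $s' \trewt s_1'$. If no position
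in the pattern of $u$ is replaced in $s_1 \succeq t$, let $t'$ be the contractum
of $u$ in $t$; then $s_1' \succeq t'$ by Lemma~\ref{lem:val}.

So suppose a position $o$ in the pattern is replaced. It suffices to find
$o' \leq o$ and $h$ with
\begin{equation}
\label{eq:goal}
s_1|_{o'} \in \W, \qquad h \in \W, \qquad s_1' \trewt s_1[h]_{o'}.
\end{equation}
For then $t|_{o'} \in \K \subseteq \X$, and $t' = t[\bot]_{o'}$ is as required.
If $o = \epsilon$, take $h = s_1'$, using Lemma~\ref{lem:rootclosed}(2).

Let $o \neq \epsilon$. Apply Lemma~\ref{lem:probe} to $s_1|_o$ and the part of
the pattern at and below $o$. This gives $s_1 \rewt s_2$ by steps below $o$ and
outside the pattern. By Lemma~\ref{lem:persist}, $s_1' \trewt s_2'$, where $s_2'$
is the contractum of $u$ in $s_2$. Suppose some redex of $s_2$ at or below $o$
overlaps $u$. Then $s_2' = s_1[h]_o$ for a finite reduct $h$ of $s_1|_o$, and
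\eqref{eq:goal} holds with $o' = o$ by Lemma~\ref{lem:devclosed}.

Otherwise we are in case (b) of Lemma~\ref{lem:probe}. So $s_2 = CA[w]$ with
$w \in \W$, where the root of the unit $A$ is in the pattern, at or below $o$,
and its hole is outside the pattern. Let $B$ be the inverse of $A$ and $x$ a
fresh variable. In $CAB[x]$ the redex $u$ overlaps the redex $AB[x]$, so its
contractum is $C[x]$. The subterm $B[x]$ lies outside the pattern of $u$ and has
no free variable except $x$. Each occurrence of $x$ in the contractum therefore
fills the hole of a copy of $B$. Hence $C = C'B$, and $s_2 = C'BA[w]$.

Let $o'$ be the position of the hole of $C'$. The redex $BA[w]$ at $o'$ overlaps
$u$, and $o'$ is comparable with $o$. By the present case assumption, $o' < o$.
Now $s_1|_{o'} \rewt BA[w] \in \W$ and $s_2' = s_1[w]_{o'}$, which gives
\eqref{eq:goal}.

For the last claim, note that $o' = \epsilon$ in the preceding paragraph forces
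$u$ to be collapsing, since $u$ then contracts $BA[x]$ to $x$. So if $u$ is not
collapsing and $s \br_\epsilon t$, then $t' \neq \bot$ in every case. The
reductions supplied by Lemma~\ref{lem:persist} then have no root steps.
\end{proof}

Two terms can be joined by joining them one level at a time.

\begin{lem}
\label{lem:join}
Let $Q$ be a relation such that, whenever $a \mathrel{Q} b$, there are
$a \br_\X a'$ and $b \br b'$ with $a' = b' = \bot$ or
$a' \mathrel{Q_\epsilon} b'$. Then $a \mathrel{Q} b$ implies $a \br_\X c$ and
$b \br c$ for some $c$.
\end{lem}

\begin{proof}
Put $a_0 = a$ and $b_0 = b$. Suppose $a_n$ and $b_n$ coincide at depths less than
$n$ and have $Q$-related subterms at depth $n$. Applying the hypothesis to these
subterms gives $a_{n+1}$ and $b_{n+1}$. The two sequences have a common limit
$c$. By Lemma~\ref{lem:back}, there are reductions
$a = d_0 \trewt d_1 \trewt \cdots$ with $d_n \succeq_\X a_n$, where
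$d_n \trewt d_{n+1}$ uses the positions of the steps in $a_n \br_\X a_{n+1}$.
These have depth at least $n$, so the concatenation converges strongly to some
$d$. If $c|_p = \bot$, then $d_n|_p$ is eventually a fixed member of $\X$. So
$d \succeq_\X c$. The same argument applies to $b$.
\end{proof}

Write $s \gg s'$ if $s \rewt s'$ with at least one root-collapsing step. The
complement of $\W$ is closed under reduction, and $\gg$ is well-founded on it by
the definition of $\W$.

\begin{lem}[Strip Lemma]
\label{lem:strip}
Assume $\K \subseteq \X$. If $s \br a$ and $s \dev b$, then $a \br_\X c$ and
$b \br c$ for some $c$. Moreover, $\br$ is $\X$-projective.
\end{lem}

\begin{proof}
For $\br$, property (P1) follows from Lemmas~\ref{lem:back}(2) and
\ref{lem:val}, and (P2) from compression and Lemma~\ref{lem:devclosed}.

Let $a \mathrel{Q} b$ mean that $s \br a$ and $s \dev b$ for some $s$. We verify
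the hypothesis of Lemma~\ref{lem:join}. If $s \in \W$, then $a \in \X$, and
$b \in \W$ by Lemma~\ref{lem:devclosed}. So both can be replaced by $\bot$.

For $s \notin \W$ we use induction along $\gg$. We have $a \neq \bot$, so
$s \rewt s_1 \br_\epsilon a$ by (P2). By (P3) for $\dev$, there is $b \br b_1$
with $s_1 \dev b_1$, witnessed by some $m$. If the root of $m$ is unlabelled,
then $a \mathrel{Q_\epsilon} b_1$. Otherwise contract the marked root redex,
obtaining $s_1 \rew s_2 \dev b_1$. Lemma~\ref{lem:rootstrip} gives
$a \br_\X a_2$ with $s_2 \br a_2$. If the step is not collapsing, then
$s_2 \br_\epsilon a_2$ and $s_2 \dev_\epsilon b_1$, so
$a_2 \mathrel{Q_\epsilon} b_1$. If it is collapsing, then $s \gg s_2$ and the
induction hypothesis applies. This proves the first claim.

The first half of (P3) follows, because every step is a development. The second
half is Lemma~\ref{lem:rootstrip} for a root step. For any other step it is the
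first half applied to an immediate subterm.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:closed}]
We apply Lemma~\ref{lem:back}(3) to $\K$. Let $s \in \W$ and $s \br t$. If
$t = \bot$, use $\bot \mapsto \bot$. Otherwise Lemmas~\ref{lem:strip} and
\ref{lem:transfer}, with $\X = \T$, give $t \trewt t_1 \succeq_\T t'$, where
$t' \neq \bot$ admits a move. By Lemma~\ref{lem:back}(1) there is a move
$t_1 \mapsto t_2$. If it is a step, then $t_2 \in \K$. If $t_1 = A[t_2]$ for a
unit $A$ with inverse $B$, then $B[s] \in \W$ and
$B[s] \br BA[t_2] \rew t_2$, so again $t_2 \in \K$. Hence $\K \subseteq \W$.
\end{proof}

\subsection{Confluence modulo}

\begin{notation}
For proper terms we write $s \simw t$ if $s \succeq c$ and $t \succeq c$ for some
$c$. That is, $t$ arises from $s$ by exchanging weakly hypercollapsing subterms
for weakly hypercollapsing terms.
\end{notation}

\begin{prop}
\label{prop:equiv}
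The relation $\simw$ is an equivalence containing $\eqhc$. If there is no
cancellation rule, then a proper term is in $\W$ if and only if it is
hypercollapsing, and $\simw$, $\simhc$, and $\eqhc$ coincide.
\end{prop}

\begin{proof}
Let $s^\bot$ be $s$ with its maximal subterms in $\W$ replaced by $\bot$. If
$s \succeq c$ and $p$ is a position of $c$, then $s|_p \in \W$ if and only if
$c|_p \in \W$, by Lemmas~\ref{lem:closed} and \ref{lem:back}(2). So
$s^\bot = c^\bot$, and $s \simw t$ is equivalent to $s^\bot = t^\bot$.

Reducts of hypercollapsing terms are hypercollapsing, so these terms lie in $\W$
by Lemma~\ref{lem:back}(3). If there are no units, every proper term in $\W$
reduces to a collapsing redex. By Lemma~\ref{lem:closed}, so do all its reducts.
\end{proof}

\begin{lem}
\label{lem:diamond}
If $s \br a$ and $s \br b$, then $a \br c$ and $b \br c$ for some $c$.
\end{lem}

\begin{proof}
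By Lemmas~\ref{lem:closed} and \ref{lem:strip}, $\br$ is $\W$-projective. Let
$a \mathrel{Q} b$ mean that $s \br a$ and $s \br b$ for some $s$. We verify the
hypothesis of Lemma~\ref{lem:join} with $\X = \W$. If $s \in \W$, then
$a, b \in \W$ and both can be replaced by $\bot$.

For $s \notin \W$ we use induction along $\gg$; note that $s \br \bot$ is
impossible. By (P2), $s \rewt s_1 \br_\epsilon a$. By (P3), there is $b \br b'$
with $s_1 \br b'$. By (P2) again, $s_1 \rewt s_2 \br_\epsilon b'$. By (P3) again,
there is $a \br a'$ with $s_2 \br a'$. If $s_1 \rewt s_2$ has no root-collapsing
step, we can achieve $s_2 \br_\epsilon a'$, and then
$a' \mathrel{Q_\epsilon} b'$. Otherwise $s \gg s_2$ and the induction hypothesis
applies.
\end{proof}

It remains to describe $\W$ when there is a single cancellation rule. A
\emph{collapsing context} arises from the left-hand side of a rule $l \rew Z$ by
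putting $\Box$ for $Z$ and free variables for all other applied meta-variables.
If $C$ is such a context, every redex in $C^\omega$ overlaps the collapsing redex
at the root of some copy of $C$. So $C^\omega$ reduces only to itself and is
hypercollapsing.

\begin{lem}
\label{lem:one}
Let $L[Z] \rew Z$ be the only cancellation rule. Then $A[L^\omega] = L^\omega$
for every unit $A$. Every proper $s \in \W$ reduces to a term $W[h]$, where $W$
is a possibly empty finite product of units and $h$ is hypercollapsing.
\end{lem}

\begin{proof}
If $A$ has inverse $B$, then $AB = BA = L$. So $AL = LA$, and
$A[L^\omega] = L^\omega$. It follows that every infinite product of units equals
$L^\omega$.

If $s$ is not hypercollapsing, it has a reduct $t$ that does not reduce to a
collapsing redex. By Lemma~\ref{lem:closed}, $t \in \W$. So $t \rewt A[s_1]$ for
a unit $A$ and some $s_1 \in \W$. Repeat with $s_1$. Either we reach a
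hypercollapsing term, or $s$ reduces to an infinite product of units. In the
latter case take $W = \Box$ and $h = L^\omega$.
\end{proof}

We arrive at the main theorem.

\begin{thm}
\label{thm:main}
Consider a plain, fully-extended, weakly orthogonal iCRS.
\begin{enumerate}[\rm(1)]
\item It is confluent modulo $\simw$. More strongly, any two terms related by the
equivalence generated by $\trewt$ and $\simw$ have $\simw$-related reducts.
\item If it has no cancellation rule, it is confluent modulo $\simhc$.
\item If it has at most one cancellation rule, it is confluent modulo $\eqhc$.
\end{enumerate}
\end{thm}

\begin{proof}
Two terms $s$ and $t$ as in (1) are convertible under $\br$. By
Lemma~\ref{lem:diamond} and transitivity, $s \br c$ and $t \br c$ for some $c$.
That is, $s \trewt s' \succeq c$ and $t \trewt t' \succeq c$, so $s' \simw t'$.
Part (2) follows by Proposition~\ref{prop:equiv}.

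For (3), let $L[Z] \rew Z$ be the only cancellation rule. As $\simw$ contains
$\eqhc$, it suffices to show that $s'$ and $t'$ above have $\eqhc$-related
reducts. In both terms, reduce each subterm at a $\bot$-position of $c$ to the
form $W[h]$ of Lemma~\ref{lem:one}. Exchanging every $h$ for $L^\omega$ turns
both results into $c$ with $L^\omega$ in place of $\bot$.
\end{proof}

An orthogonal system is plain and has no cancellation rule, so part (2) contains
the main theorem of \cite{KS09}. It also covers every fully-extended, weakly
orthogonal iCRS whose overlaps are all at the root. The system in the
introduction is covered by part (3).

\begin{exa}
The transitive closure in part (3) is needed. Take $n(n(Z)) \rew Z$ and
$g(Z) \rew Z$, and write terms as words. Deleting factors $ngn$ in two different
ways reduces $(ng)^\omega$ to $g^\omega$ and to $ng^\omega$. Each of these
reduces only to itself, and only the first is hypercollapsing, so they are not
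related by $\simhc$. However, $g^\omega \simhc n^\omega \simhc ng^\omega$.
\end{exa}

\subsection{Almost non-collapsingness}

A system is \emph{almost non-collapsing} if it has at most one collapsing rule
and the left-hand side of that rule contains only one meta-variable. This
property characterises confluence of orthogonal iTRSs \cite{KKSV95}, but not of
orthogonal iCRSs \cite{KS09}. The next theorem extends the characterisation to
all weakly orthogonal iTRSs, and to higher-order systems whose collapsing rules
substitute nothing. The proof of necessity adapts the counterexample of
\cite{KKSV95}.

\begin{thm}
\label{thm:anc}
Consider a fully-extended, weakly orthogonal iCRS in which the right-hand side of
every collapsing rule is a nullary meta-variable. It is confluent if and only if
it is almost non-collapsing.
\end{thm}

\begin{proof}
The system is plain. If it has no collapsing rule, no proper term is in $\W$, and
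Theorem~\ref{thm:main}(1) gives confluence. Let $L[Z] \rew Z$ be the only
collapsing rule, with no meta-variable in $L$. Every proper $s \in \W$ reduces to
$A[s_1]$ with $s_1 \in \W$, where $A$ is $L$ or a unit. In both cases
$A[L^\omega] = L^\omega$, by Lemma~\ref{lem:one} if $A$ is a unit. Iterating
gives $s \trewt L^\omega$. So $\simw$-related terms have a common reduct, and
Theorem~\ref{thm:main}(1) gives confluence.

If the system is not almost non-collapsing, there are distinct collapsing
contexts $C_1$ and $C_2$. The term $(C_1C_2)^\omega$ reduces to $C_1^\omega$ and
to $C_2^\omega$, which reduce only to themselves. If they were equal, both holes
would lie on their unique infinite path, so that $C_2 = C_1D$, say. Then $C_2[x]$
would have root steps to $x$ and to $D[x]$, which forces $D = \Box$. So the
system is not confluent.
\end{proof}

In particular, every fully-extended, weakly orthogonal iCRS without collapsing
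rules is confluent. This lifts the confluence theorem of \cite{EGHKO14} to
higher-order systems.

\section{Normal form properties}
\label{sec:nf}

A \emph{normal form} is a term without redexes. Terms are \emph{convertible} if
they are related by the equivalence generated by $\trewt$.

\begin{defi}
A system has property NF if every term convertible to a normal form reduces to
it. It has property UN if convertible normal forms are equal. It has property
UN$^\rew$ if no term reduces to two distinct normal forms.
\end{defi}

Clearly NF implies UN, and UN implies UN$^\rew$. We show that any two
cancellation rules destroy even the weakest of these. The term constructed below
generalises the oscillating word of \cite{EGHK09,EGHKO14}.

\begin{lem}
\label{lem:two}
If there are two distinct cancellation rules, then UN$^\rew$ fails.
\end{lem}

\begin{proof}
Write $\overline{A}$ for the inverse of a unit $A$. Call a unit \emph{prime} if
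it is not of the form $AD$ with $A$ a unit and $D \neq \Box$. Every unit begins
with a prime. If a cancellation rule begins with the prime $P$, it is
$P\overline{P}[Z] \rew Z$ by Lemma~\ref{lem:unit}(1). So there are at least two
primes. An infinite term begins with at most one prime: primes are finite, so the
holes of two such primes would be comparable, and one would be a prefix of the
other.

For each prime $P$ choose a prime $f(P)$ with which $\overline{P}$ begins. As
there are at least two primes, any prime $P_1$ starts a sequence of primes with
$P_{i+1} \neq f(P_i)$ for all $i$. The term $P_1P_2P_3\cdots$ is a normal form.
Indeed, by Lemma~\ref{lem:unit}(1), a redex in $P_i$ would make
$P_{i+1}P_{i+2}\cdots$ begin with $\overline{P_i}$, and so with $f(P_i)$.
Starting from two different primes, we obtain distinct normal forms
$P_1P_2\cdots$ and $Q_1Q_2\cdots$.

Put $U_n = P_1 \cdots P_n$ and
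$\overline{U_n} = \overline{P_n} \cdots \overline{P_1}$, and define $V_n$ and
$\overline{V_n}$ in the same way from the $Q_i$. Consider
\[
s = U_1\,\overline{U_1}\;V_1\,\overline{V_1}\;
    U_2\,\overline{U_2}\;V_2\,\overline{V_2}\cdots .
\]
Each factor $V_n\overline{V_n}$ can be deleted in finitely many steps. After
that, each factor $\overline{U_n}\,U_{n+1}$ reduces to $P_{n+1}$. The factors lie
at increasing depths, so $s \trewt P_1P_2\cdots$. Symmetrically,
$s \trewt Q_1Q_2\cdots$.
\end{proof}

Hence the bound in Theorem~\ref{thm:main}(3) is exact for every system in our
class.

\begin{thm}
\label{thm:nf}
For a plain, fully-extended, weakly orthogonal iCRS, the following are
equivalent:
\begin{enumerate}[\rm(1)]
\item there is at most one cancellation rule;
\item the system is confluent modulo $\eqhc$;
\item NF holds;
\item UN holds;
\item UN$^\rew$ holds.
\end{enumerate}
\end{thm}

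\begin{proof}
Theorem~\ref{thm:main}(3) shows that (1) implies (2). A normal form has no
hypercollapsing subterm and is $\eqhc$-related only to itself, so (2) implies
(5). By Lemma~\ref{lem:two}, (5) implies (1).

It remains to derive (3) from (1). Let $s$ be convertible to a normal form $t$.
By Theorem~\ref{thm:main}(1), $s \trewt s' \simw t$ for some $s'$. By
Proposition~\ref{prop:equiv} and Lemma~\ref{lem:one}, each proper term in $\W$
reduces to a term with a hypercollapsing subterm. So $t$ has no subterm in $\W$,
and $s' = t$.
\end{proof}

An iTRS is a plain, fully-extended iCRS. Its first-order terms are closed under
reduction, and the terms constructed above are then first-order. So
Theorems~\ref{thm:anc} and \ref{thm:nf} hold for all weakly orthogonal iTRSs.
This answers the question of \cite{EGHK09}.

\begin{cor}
A weakly orthogonal iTRS with at most one collapsing rule satisfies NF, UN, and
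UN$^\rew$. \qed
\end{cor}

Finally, plainness cannot be dropped. The failure of UN for the infinitary
$\lambda\beta\eta$-calculus \cite{EGHKO14} does not show this, because the
$\eta$-rule is not fully-extended. The following system has a similar overlap and
is fully-extended.

\begin{exa}
\label{ex:notplain}
Consider the rules
\[
a(f([x]Z(x),Y)) \rew Z(Y) \qquad\qquad f([x]a(x),Y) \rew Y .
\]
The only overlap is in $a(f([x]a(x),Y))$, where both steps give $a(Y)$. So the
system is weakly orthogonal. It has no cancellation rule, and it is not plain.
Define
\[
E_0 = f([x]a(x),\Box), \qquad E_{k+1} = f([x]E_k[a(x)],\Box).
\]
By induction, $E_k[t] \rewt t$ for all $k$ and $t$. Also
$a(E_{k+1}[t]) \rew E_k[a(t)]$, so $a^k(E_k[t]) \rewt E_0[a^k(t)]$. Let
\[
s = aE_1\,aE_2\,aE_3\cdots .
\]
Deleting the $E_k$ reduces $s$ to the normal form $a^\omega$. On the other hand,
\[
s \rewt E_0\,a^2E_2\,aE_3\cdots \rewt E_0E_0\,a^3E_3\,aE_4\cdots \rewt \cdots
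\]
converges strongly to $E_0^\omega$, which reduces only to itself. No subterm of
$a^\omega$ is weakly hypercollapsing. So NF fails, and so does confluence modulo
identification of hypercollapsing, or even weakly hypercollapsing, subterms.
\end{exa}

\section{Conclusion and future work}
\label{sec:conclusion}

For plain, fully-extended systems, weak orthogonality can replace orthogonality
in the theorem of Ketema and Simonsen exactly when there is at most one
cancellation rule. The same condition, which can be read off from the rules,
decides the normal form properties. Three questions remain.
\begin{enumerate}[$\bullet$]
\item Which weakly orthogonal systems that are not plain are confluent modulo
$\eqhc$? Example~\ref{ex:notplain} shows that binding creates a second
obstruction.
\item Is there a common generalisation of Theorem~\ref{thm:main} and the theorem
of \cite{C15}, allowing non-trivial overlaps at the root?
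\item Can Theorem~\ref{thm:anc} be extended to a characterisation of confluence
for arbitrary collapsing rules? This is asked for orthogonal iCRSs in
\cite{KS09}, and we have not resolved it.
\end{enumerate}

\end{document}
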